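\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{geometry}

\title{Zero divisors in torsion-free connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\e}{\ensuremath{\varepsilon}}
\newcommand*{\field}{\ensuremath{\mathbf{k}}}
\newcommand*{\Prim}{\ensuremath{\text{\upshape P}}}
\newcommand*{\HL}{\ensuremath{\text{\upshape H}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\begin{document}
\begin{abstract}
Let $\field$ be a field of characteristic $p>0$. Petrogradsky asked whether the restricted enveloping algebra of a restricted Lie algebra without nonzero algebraic elements is a domain. We show that the answer is negative whenever $\field$ is not algebraically closed, in particular over every finite field. Our counterexamples are finitely generated and nilpotent, and we prove that nilpotent counterexamples do not exist over an algebraically closed field. Over such a field, we use the Hochschild cohomology of coalgebras to construct a noetherian connected Hopf algebra that contains a nonzero nilpotent element but has no finite-dimensional Hopf subalgebra other than $\field$. Hence the zero divisor problem for connected Hopf algebras has a negative answer over every field of positive characteristic.
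\end{abstract}

\maketitle

\section{Introduction}
Fix a field $\field$ of characteristic $p>0$. A restricted Lie algebra $L$ is called \emph{torsion-free} if $x,x^{[p]},x^{[p]^2},\ldots$ are linearly independent for every nonzero $x\in L$. This condition is necessary for the restricted enveloping algebra $u(L)$ to be a domain. Petrogradsky asked in the Dniester Notebook \cite[Problem 3.59]{Dn} whether it is also sufficient. The question, usually considered over a perfect field, is the analogue of Kaplansky's zero divisor problem for group algebras. It makes sense for any connected Hopf algebra, with $L$ replaced by the primitive space. In this paper, we give a negative answer to Petrogradsky's question over every field that is not algebraically closed, and to the question for connected Hopf algebras over every field of characteristic $p$. Our tools are the Hochschild cohomology of coalgebras and the ranks of modules over a central subalgebra.

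All the related results known to us are positive. Connected Hopf algebras of characteristic zero are domains \cite{Zh}. Group algebras of torsion-free polycyclic-by-finite groups are domains by work of Farkas and Snider \cite{FS} and Cliff \cite{Cl}, and this extends to elementary amenable groups \cite{KLM}. Closest to our subject is the theorem of Aubry and Lemaire \cite{AL} on graded Lie superalgebras in characteristic different from two. It says that the enveloping algebra is a domain if $[x,x]\neq0$ for all nonzero odd $x$, where the condition is imposed over the algebraic closure of the base field. In Section 2, we fix our terminology and recall a criterion for being a domain in terms of ranks. The use of such criteria goes back to \cite{Wa,FS}.

Section 3 is based on the method of X.~Wang \cite{W1}. In order to classify connected Hopf algebras of dimension $p^2$, he enlarges a Hopf subalgebra $K$ by an element whose comultiplication is prescribed by a class in $\HL^2(\field,K)$, and he controls its $p$-th power by Jacobson's formula. We take $K$ to be a polynomial algebra, and we choose the class so that the new element is nilpotent. The nonvanishing of the class then prevents any new primitive element from appearing (Theorem \ref{hopfexample}). The result is a torsion-free connected Hopf algebra with zero divisors, which stays torsion-free under all field extensions.

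Section 4 treats an algebraically closed base field. In Theorem \ref{closed}, we prove that $u(L)$ is a domain for every torsion-free nilpotent $L$.

In Section 5, we study torsion that appears only after a field extension. We show that it forces zero divisors over the original field, once $L$ is replaced by a direct sum of copies of itself (Proposition \ref{divisibility}). We then attach to every proper finite extension $E$ of $\field$ a torsion-free nilpotent restricted Lie algebra that acquires torsion over $E$ (Proposition \ref{construction}).

The main result, Theorem \ref{main}, is assembled in Section 6. It has three parts.
\begin{itemize}
\item[(1)] If $\field$ is not algebraically closed, then some finitely generated torsion-free nilpotent restricted Lie algebra $L$ has zero divisors in $u(L)$.
\item[(2)] If $\field$ is algebraically closed, then no nilpotent $L$ has these properties.
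\item[(3)] Over every $\field$, some torsion-free affine noetherian connected Hopf algebra has zero divisors.
\end{itemize}
Example \ref{F2} gives a counterexample over $\mathbb F_2$ that can be checked by hand. One case of Petrogradsky's question is not decided here, namely that of non-nilpotent restricted Lie algebras over an algebraically closed field. The facts about restricted Lie algebras that we need are collected in Appendix A.

\section{Preliminaries}
Unless we say otherwise, $\field$ is an arbitrary field of characteristic $p>0$, tensor products are over $\field$, and modules are left modules. For a field extension $E$ of $\field$, we write $V_E=E\otimes V$. A Hopf algebra $H$ is \textbf{connected} if its coradical is $\field$. Its primitive space $\Prim(H)$ is a restricted Lie algebra under the commutator and the $p$-th power map, and $H^+$ is the kernel of the counit $\e$. For a restricted Lie algebra $L$, the Hopf algebra $u(L)$ is connected and $\Prim(u(L))=L$; see \cite[Chapter 5]{Mo}.

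For a Hopf algebra $K$, the second \textbf{Hochschild cohomology} of the coalgebra $K$ with trivial coefficients is $\HL^2(\field,K)=\ker d^2/\operatorname{im}d^1$, where
\begin{align*}
d^1(b)&=1\otimes b-\Delta(b)+b\otimes1,\\
d^2(z)&=1\otimes z-(\Delta\otimes I)(z)+(I\otimes\Delta)(z)-z\otimes1
\end{align*}
for $b\in K$ and $z\in K\otimes K$. A tensor product of two primitive elements is a cocycle. If $K$ is cocommutative, then every coboundary is a symmetric tensor.

\begin{definition}
An element $x$ of a restricted Lie algebra is \textbf{algebraic} if $x,x^{[p]},x^{[p]^2},\ldots$ are linearly dependent. A restricted Lie algebra is \textbf{torsion-free} if zero is its only algebraic element. A connected Hopf algebra $H$ is \textbf{torsion-free} if $\Prim(H)$ is.
\end{definition}

\begin{proposition}\label{basic}
Let $H$ be a connected Hopf algebra.
\begin{itemize}
\item[(1)] $H$ is torsion-free if and only if $\field$ is its only finite-dimensional Hopf subalgebra.
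\item[(2)] If $H$ is a domain, then it is torsion-free.
\end{itemize}
\end{proposition}
\begin{proof}
An algebraic primitive element generates a finite-dimensional Hopf subalgebra. Conversely, a finite-dimensional Hopf subalgebra $K\neq\field$ is connected, so it contains a nonzero primitive element, and this element is algebraic. This proves (1). If $H$ is a domain, then every finite-dimensional Hopf subalgebra $K$ is a division algebra. Its counit is then injective, so $K=\field$. This proves (2).
\end{proof}

\begin{convention}\label{rankconvention}
Suppose that an algebra $\Lambda$ is a free module of finite rank $N$ over a central subalgebra $S$, which is a polynomial algebra in finitely many variables. Let $Q$ be the fraction field of $S$. For a finitely generated $\Lambda$-module $M$, we put
\[
\rk M=\frac1N\dim_Q\left(Q\otimes_SM\right).
\]
This rational number is additive on short exact sequences, and $\rk\Lambda=1$.
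\end{convention}

\begin{lemma}\label{rank}
In the situation of Convention \ref{rankconvention}, $\Lambda$ is a domain if and only if $\rk M$ is an integer for every finitely generated $\Lambda$-module $M$.
\end{lemma}
\begin{proof}
If $\Lambda$ is a domain, then $Q\otimes_S\Lambda$ is a finite-dimensional domain over $Q$, hence a division algebra. So $Q\otimes_SM$ is free over it, and $\rk M$ is an integer.

Conversely, suppose that all ranks are integers. Since $\Lambda$ is free over $S$, every nonzero left ideal has positive rank, and therefore rank one. Let $0\neq b\in\Lambda$. The kernel of the surjection $\Lambda\to\Lambda b$ given by $a\mapsto ab$ is a left ideal of rank zero. Thus it is zero.
\end{proof}

\section{Connected Hopf algebras generated by a Hopf subalgebra and a nilpotent element}
In this section, $K$ is a commutative connected Hopf algebra. We fix a derivation $\delta$ of $K$ such that
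\[
\delta^p=0,\qquad \Delta\delta=(\delta\otimes I+I\otimes\delta)\Delta.
\]
Applying $\e\otimes\e$ to the second identity gives $\e\delta=0$. We also write $\delta$ for the derivation $\delta\otimes I+I\otimes\delta$ of $K\otimes K$.

Let $K[a;\delta]$ be the Ore extension in which $ab-ba=\delta(b)$ for $b\in K$. The element $a^p$ is central because $\delta^p=0$. Hence
\[
H=K[a;\delta]/(a^p)
\]
is a free left $K$-module with basis $1,a,\ldots,a^{p-1}$.

The next two lemmas follow the pattern of \cite[Lemma 4.3, Thm. 6.6]{W1}. Conditions like \eqref{equation} are studied for finite-dimensional $K$ in \cite{W2}, and Hopf structures on Ore extensions are studied in \cite{BOZZ,BZ}.

\begin{lemma}\label{hopf}
Let $z\in K^+\otimes K^+$ be a cocycle satisfying
\begin{equation}\label{equation}
z^p+\delta^{p-1}(z)=0.
\end{equation}
Then the Hopf structure of $K$ extends to a connected Hopf algebra structure on $H$, with $\e(a)=0$ and
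\[
\Delta(a)=a\otimes1+1\otimes a+z.
\]
\end{lemma}
\begin{proof}
Put $A=a\otimes1+1\otimes a$. Then $\ad A$ acts on $K\otimes K$ as $\delta$. Since $K\otimes K$ is commutative, for every $b\in K$ we have
\[
[A+z,\Delta(b)]=\delta(\Delta(b))=\Delta(\delta(b)).
\]
By Lemma \ref{jacobson}(2) and \eqref{equation}, in $H\otimes H$ we also have
\[
(A+z)^p=A^p+z^p+\delta^{p-1}(z)=a^p\otimes1+1\otimes a^p=0.
\]
So $\Delta$ is a well-defined algebra map, and so is $\e$ because $\e\delta=0$. Coassociativity on $a$ is the equation $d^2(z)=0$. The counit axiom on $a$ holds because $z\in K^+\otimes K^+$. Thus $H$ is a bialgebra.

The subspaces $F_i=\sum_{j\le i}Ka^j$ satisfy $F_iF_j\subseteq F_{i+j}$, and $\Delta(a)\in F_1\otimes F_0+F_0\otimes F_1$. Hence they form a coalgebra filtration. By \cite[Lemma 5.3.4]{Mo}, the coradical of $H$ lies in $F_0=K$, so $H$ is connected. A connected bialgebra has an antipode by \cite[Lemma 5.2.10]{Mo}.
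\end{proof}

\begin{lemma}\label{primitives}
In Lemma \ref{hopf}, assume that the class of $z$ in $\HL^2(\field,K)$ is nonzero. Then $\Prim(H)=\Prim(K)$.
\end{lemma}
\begin{proof}
Suppose that $h=\sum_{j=0}^mb_ja^j$ is primitive, where $b_j\in K$, $b_m\neq0$ and $1\le m\le p-1$. The left $K\otimes K$-module $H\otimes H$ is free on the elements $a^i\otimes a^j$ with $0\le i,j\le p-1$. Comparing the terms with $i+j=m$ in $\Delta(h)=h\otimes1+1\otimes h$, we get
\[
\Delta(b_m)\sum_{i=0}^m\binom mi a^i\otimes a^{m-i}=b_ma^m\otimes1+1\otimes b_ma^m.
\]
The coefficient of $a^m\otimes1$ gives $\Delta(b_m)=b_m\otimes1$, so $b_m$ is a nonzero scalar. If $m\ge2$, then the coefficient of $a^{m-1}\otimes a$ gives $mb_m=0$, which is impossible. So $m=1$. Now the primitivity of $h=b_1a+b_0$ says that $b_1z=d^1(b_0)$. This contradicts the assumption on $z$.
\end{proof}

It remains to solve \eqref{equation} with a cocycle that is not a coboundary, in a Hopf algebra $K$ that is a domain. The $p$-th power map multiplies degrees by $p$, so $\delta^{p-1}$ has to do the same on $z$. We achieve this by letting $\delta^{p-1}$ send a generator $x$ to $x^{p^2}$.

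\begin{theorem}\label{hopfexample}
Assume that $p$ is odd, or that $p=2$ and $\field$ contains $\mathbb F_4$. Then there is a connected Hopf algebra $H$ over $\field$ with the following properties.
\begin{itemize}
\item[(1)] $H_E$ is torsion-free for every field extension $E$ of $\field$.
\item[(2)] $H$ contains a nonzero element $a$ with $a^p=0$.
\item[(3)] $H$ is generated by two elements. It is free of rank $p^p$ over a central Hopf subalgebra $Z$, which is a polynomial algebra in $p-1$ variables, and $H/Z^+H$ is local. In particular, $H$ is noetherian.
\end{itemize}
\end{theorem}
\begin{proof}
Let $K=\field[x_0,\ldots,x_{p-2}]$, where all $x_i$ are primitive, and write $x=x_0$. Define a derivation by
\[
\delta(x_i)=x_{i+1}\quad(0\le i<p-2),\qquad \delta(x_{p-2})=x^{p^2}.
\]
Since $\delta$ sends the generators to primitive elements, it is compatible with $\Delta$. We have $\delta^{p-1}(x)=x^{p^2}$ and $\delta(x^p)=0$. Hence $\delta^p(x)=0$, and $\delta^p(x_i)=\delta^i\delta^p(x)=0$ for all $i$. As $\delta^p$ is a derivation, it is zero.

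Choose $\lambda\neq\mu$ in $\field$ with
\[
\lambda^p+\mu=0,\qquad \mu^p+\lambda=0.
\]
For odd $p$ take $(\lambda,\mu)=(1,-1)$. For $p=2$ take $(\lambda,\mu)=(\zeta,\zeta^2)$, where $\zeta\in\mathbb F_4\setminus\mathbb F_2$. The element
\[
z=\lambda\,x\otimes x^p+\mu\,x^p\otimes x
\]
is a cocycle. It is not symmetric, so it is not a coboundary. Moreover,
\begin{align*}
z^p&=\lambda^p\,x^p\otimes x^{p^2}+\mu^p\,x^{p^2}\otimes x^p,\\
\delta^{p-1}(z)&=\mu\,x^p\otimes x^{p^2}+\lambda\,x^{p^2}\otimes x^p.
\end{align*}
Thus \eqref{equation} holds, and Lemma \ref{hopf} provides a connected Hopf algebra $H$ satisfying (2). By Lemma \ref{primitives}, $\Prim(H)=\Prim(K)$. This restricted Lie algebra is torsion-free by Proposition \ref{basic}(2), because $K$ is a domain. The same argument applies over $E$, which proves (1).

For (3), note that $x$ and $a$ generate $H$. The Hopf subalgebra $Z=\field[x_0^p,\ldots,x_{p-2}^p]$ is annihilated by $\delta$, so it is central. The rank of $H$ over $Z$ is $p^{p-1}\cdot p$. The defining relations of $H$ are homogeneous for the grading
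\[
\deg x_i=1+i(p+1),\qquad \deg a=p+1.
\]
Hence $H/Z^+H$ is a finite-dimensional graded algebra with degree zero part $\field$, and so it is local.
\end{proof}

\section{Nilpotent restricted Lie algebras over algebraically closed fields}
In this section, $\field$ is algebraically closed. A restricted Lie algebra is called nilpotent if it is nilpotent as a Lie algebra. We need the following theorem of Friedlander and Parshall \cite{FP}; see also \cite{SFB}.

\begin{theorem}\label{FP}
Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over $\field$. A finite-dimensional $u(\mathfrak g)$-module is projective if and only if it is projective over $u(\field x)$ for every nonzero $x\in\mathfrak g$ with $x^{[p]}=0$.
\end{theorem}

\begin{lemma}\label{projective}
Let $L$ be a torsion-free restricted Lie algebra, and let $C$ be a finitely generated central restricted subalgebra of finite codimension. Put $S=u(C)$ and $\mathfrak g=L/C$. If $M$ is a finitely generated $u(L)$-module that is projective over $S$, then $M/S^+M$ is projective over $u(\mathfrak g)$.
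\end{lemma}
\begin{proof}
By Lemma \ref{abelian}(2), $S$ is a polynomial algebra, say in $r$ variables. Let $0\neq x\in\mathfrak g$ satisfy $x^{[p]}=0$, and let $L_x$ be the preimage of $\field x$ in $L$. Then $L_x$ is a finitely generated torsion-free restricted Lie algebra. It is abelian, since $C$ is central and has codimension one in it. By Lemma \ref{abelian}(2) again, $S_x=u(L_x)$ is a polynomial algebra. It is finite over $S$, so it also has $r$ variables.

Let $\mathfrak n$ be a maximal ideal of $S_x$ with $M_{\mathfrak n}\neq0$. The maximal ideal $\mathfrak n\cap S$ of $S$ is generated by a regular sequence of length $r$. Because $M$ is projective over $S$, this sequence is regular on $M_{\mathfrak n}$. By the Auslander--Buchsbaum formula, $M_{\mathfrak n}$ is free over the regular local ring $(S_x)_{\mathfrak n}$. Therefore $M$ is projective over $S_x$, and $M/S^+M$ is projective over $S_x/S^+S_x=u(\field x)$. The lemma now follows from Theorem \ref{FP}.
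\end{proof}

\begin{theorem}\label{closed}
Let $L$ be a torsion-free nilpotent restricted Lie algebra over an algebraically closed field. Then $u(L)$ is a domain.
\end{theorem}
\begin{proof}
Any two elements of $u(L)$ lie in the enveloping algebra of a finitely generated restricted subalgebra, so we may assume that $L$ is finitely generated. Choose $C$ as in Lemma \ref{nilpotent}(1), and put $S=u(C)$ and $\mathfrak g=L/C$. Then $S$ is a polynomial algebra in some number $r$ of variables. By the PBW theorem, $u(L)$ is free over $S$ of rank $N=\dim u(\mathfrak g)$.

Let $M$ be a finitely generated $u(L)$-module. Let $M'$ be the $r$-th syzygy in a resolution of $M$ by finitely generated free $u(L)$-modules. Then $\rk M'\equiv\pm\rk M$ modulo $\mathbb Z$. Since $S$ has global dimension $r$, the module $M'$ is projective over $S$. By Lemma \ref{projective}, $M'/S^+M'$ is projective over the local algebra $u(\mathfrak g)$, hence free. Consequently
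\[
\rk M'=\frac1N\dim_\field M'/S^+M'\in\mathbb Z.
\]
So $\rk M$ is an integer, and Lemma \ref{rank} completes the proof.
\end{proof}

\begin{remark}
The Hopf algebra of Theorem \ref{hopfexample} has the same shape as $u(L)$ in this proof: it is torsion-free, and it is free of finite rank over a central polynomial Hopf subalgebra with local quotient. The difference is the nonzero class of $z$, which keeps the nilpotent element $a$ away from the primitive space.
\end{remark}

\section{Torsion created by field extensions}
We return to an arbitrary base field. The direct sum of $m$ copies of a restricted Lie algebra $L$ is denoted by $L^m$. It is torsion-free whenever $L$ is.

\begin{proposition}\label{divisibility}
Let $L$ be a finitely generated nilpotent restricted Lie algebra, and let $E$ be a finite extension of $\field$.
\begin{itemize}
\item[(1)] If $u(L)$ is a domain, then $p^{\dim_E\mathfrak h}$ divides $[E:\field]$ for every finite-dimensional restricted subalgebra $\mathfrak h$ of $L_E$.
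\item[(2)] If $L_E$ is not torsion-free and $p^m$ does not divide $[E:\field]$, then $u(L^m)$ is not a domain.
\end{itemize}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{nilpotent}(2), there is a central restricted subalgebra $C$ of finite codimension $n$ such that $S=u(C)$ is a polynomial algebra in finitely many variables. Then $u(L)$ is free of rank $p^n$ over $S$. Since $u(C_E)=S_E$ is a domain, $C_E$ is torsion-free. Hence $\mathfrak h\cap C_E=0$.

Put $s=\dim_E\mathfrak h$. Choose an ordered basis of $L_E$ that consists of $n-s$ elements spanning a complement of $C_E\oplus\mathfrak h$, followed by a basis of $C_E$, followed by a basis of $\mathfrak h$. By the PBW theorem,
\[
M=u(L_E)\otimes_{u(\mathfrak h)}E
\]
is free of rank $p^{n-s}$ over $S_E$. It is therefore free of rank $[E:\field]\,p^{n-s}$ over $S$. Viewed as a $u(L)$-module, it is finitely generated and has
\[
\rk M=[E:\field]/p^s.
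\]
This number is an integer by Lemma \ref{rank}.

(2) A nonzero algebraic element of $L_E$ generates a nonzero finite-dimensional restricted subalgebra $\mathfrak h$. Then $\mathfrak h^m\subseteq (L^m)_E$ has dimension at least $m$. Apply (1) to $L^m$.
\end{proof}

Together with Section 4, this identifies the correct torsion condition for nilpotent algebras.

\begin{corollary}\label{criterion}
Let $L$ be a finitely generated nilpotent restricted Lie algebra, and let $\overline\field$ be an algebraic closure of $\field$. The following are equivalent.
\begin{itemize}
\item[(1)] $L_{\overline\field}$ is torsion-free.
\item[(2)] $u(L^m)$ is a domain for all $m\ge1$.
\end{itemize}
\end{corollary}
\begin{proof}
If (1) holds, then $u(L^m)$ is a subring of $u(L^m_{\overline\field})$, which is a domain by Theorem \ref{closed}. If (1) fails, then a nonzero algebraic element, together with a linear relation among its $p$-th powers, is defined over some finite extension $E$. Proposition \ref{divisibility}(2) shows that (2) fails.
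\end{proof}

In the following construction, the relations of degree $p$ encode the multiplication of a field extension.

\begin{proposition}\label{construction}
Let $E$ be a finite extension of $\field$ of degree $d>1$. There is a restricted Lie algebra $L$ over $\field$ such that
\begin{itemize}
\item[(1)] $L$ is generated by $d$ elements and is nilpotent of class at most $p$;
\item[(2)] $L$ is torsion-free;
\item[(3)] $L_E$ contains a nonzero element $v$ with $v^{[p]}=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $V=\Hom_\field(E,\field)$. Let $\mathfrak f=\mathfrak f_1\oplus\cdots\oplus\mathfrak f_p$ be the free nilpotent Lie algebra of class $p$ on $\mathfrak f_1=V$. Its ordinary enveloping algebra $U(\mathfrak f)$ is graded, and it agrees with the tensor algebra of $V$ in degrees at most $p$. In particular, $U(\mathfrak f)_p=V^{\otimes p}$.

Fix a homogeneous basis $\mathcal B$ of $\mathfrak f$. The elements $e^{p^n}$, with $e\in\mathcal B$ and $n\ge0$, are linearly independent by the PBW theorem. By Lemma \ref{hull}, their span $\widetilde L$ is a graded restricted subalgebra of $U(\mathfrak f)$. For $n\ge1$ they are central, because $(\ad e)^p=0$ on $\mathfrak f$. Hence $\widetilde L$ is nilpotent of class at most $p$, and its part $\widetilde C$ of degree at least $p$ is central. In the notation of Appendix A, $\widetilde C$ is a free $\field\{F\}$-module. A basis is given by
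\[
\{e\ |\ e\in\mathcal B,\ \deg e=p\}\ \cup\ \{e^p\ |\ e\in\mathcal B,\ \deg e<p\}.
\]
The members of degree $p$ in this basis form a $\field$-basis of $\widetilde L_p$, and they may be replaced by any other $\field$-basis of $\widetilde L_p$.

We claim that every symmetric tensor in $V^{\otimes p}$ lies in $\widetilde L_p$. Let $e_1,\ldots,e_d$ be the basis of $V$ contained in $\mathcal B$. The symmetric tensors are spanned by the coefficients of the polynomial $(t_1e_1+\cdots+t_de_d)^p$ in commuting indeterminates $t_i$. By Lemma \ref{jacobson}(1), each coefficient is either some $e_i^p$ or an element of $\mathfrak f_p$. This proves the claim.

Identify $V^{\otimes p}$ with the space of $p$-linear forms on $E$. For $\ell\in V$, define
\[
\sigma_\ell(b_1,\ldots,b_p)=\ell(b_1b_2\cdots b_p).
\]
These forms are symmetric, so $\Sigma=\{\sigma_\ell\ |\ \ell\in V\}$ is a subspace of $\widetilde L_p$. Put
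\[
L=\widetilde L\big/\field\{F\}\Sigma.
\]
This is a positively graded restricted Lie algebra generated by $V$, and it satisfies (1). The ideal $\field\{F\}\Sigma$ lives in degrees $p,p^2,p^3,\ldots$. The part $C=\widetilde C/\field\{F\}\Sigma$ of $L$ in degrees at least $p$ is again a free $\field\{F\}$-module.

For (2), we first show that $w^{[p]}\neq0$ for every nonzero homogeneous $w\in L$. There are three cases.

If $\deg w\ge p$, this follows from the freeness of $C$.

Suppose that $1<\deg w<p$, and write $w=\sum_e\alpha_ee$ with $e\in\mathcal B$. Lie words of length $p$ in these $e$ have degree greater than $p$, so they vanish. By Lemma \ref{jacobson}(1), $w^p=\sum_e\alpha_e^pe^p$, which is nonzero in $\widetilde L$. Its degree is not a power of $p$, so it remains nonzero in $L$.

Finally, suppose that $w\in V$ and $w^{[p]}=0$. Then $w^{\otimes p}=\sigma_\ell$ for some $\ell$, that is,
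\[
w(b_1)\cdots w(b_p)=\ell(b_1\cdots b_p)\qquad\text{for all }b_1,\ldots,b_p\in E.
\]
Since $d>1$, there is $0\neq b\in E$ with $w(b)=0$. Taking $b_1=b$, we see that $\ell$ vanishes on $bE=E$. Thus $w^{\otimes p}=0$, and $w=0$.

Now let $y\in L$ be any nonzero element, and let $w$ be its nonzero homogeneous component of lowest degree. By Jacobson's formula, the lowest component of $y^{[p]^n}$ is $w^{[p]^n}\neq0$. These components have distinct degrees, so $y$ is not algebraic. This proves (2).

For (3), let $\beta_1,\ldots,\beta_d$ be the basis of $E$ dual to $e_1,\ldots,e_d$, and put $v=\sum_i\beta_i\otimes e_i\in V_E$. In $E\otimes U(\mathfrak f)$ we have
\[
v^p=\sum_{i_1,\ldots,i_p}\beta_{i_1}\cdots\beta_{i_p}\otimes\left(e_{i_1}\otimes\cdots\otimes e_{i_p}\right)=\sum_{j=1}^d\beta_j\otimes\sigma_{e_j},
\]
because $b=\sum_je_j(b)\beta_j$ for every $b\in E$. Hence $v^p\in\Sigma_E$, which means that $v^{[p]}=0$ in $L_E$.
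\end{proof}

\section{The zero divisor problem for connected Hopf algebras}
We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\field$ be a field of characteristic $p>0$.
\begin{itemize}
\item[(1)] If $\field$ is not algebraically closed, then there is a finitely generated torsion-free nilpotent restricted Lie algebra over $\field$ whose restricted enveloping algebra is not a domain.
\item[(2)] If $\field$ is algebraically closed, then the restricted enveloping algebra of every torsion-free nilpotent restricted Lie algebra over $\field$ is a domain.
\item[(3)] In all cases, there is an affine noetherian connected Hopf algebra over $\field$ that is not a domain and has no finite-dimensional Hopf subalgebra other than $\field$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Choose a finite extension $E\neq\field$ and an integer $m$ such that $p^m$ does not divide $[E:\field]$. Let $L$ be given by Proposition \ref{construction}. Then $L^m$ is finitely generated, nilpotent and torsion-free. By Proposition \ref{divisibility}(2), $u(L^m)$ is not a domain.

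(2) This is Theorem \ref{closed}.

(3) By Proposition \ref{basic}(1), we need a torsion-free example. If $\field$ is algebraically closed, then Theorem \ref{hopfexample} applies. Otherwise take the algebra $u(L^m)$ from (1). It is affine, and it is noetherian because it is a finite module over a central polynomial subalgebra by Lemma \ref{nilpotent}(2).
\end{proof}

\begin{corollary}
Petrogradsky's question has a negative answer over every finite field $\mathbb F_q$. If $q$ is odd, there is a counterexample with two generators.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{main}(1), take $E=\mathbb F_{q^2}$. For odd $q$ we may take $m=1$.
\end{proof}

For $\field=\mathbb F_2$, $E=\mathbb F_4$ and $m=2$, the zero divisors can be written down.

\begin{example}\label{F2}
Let $L$ be the restricted Lie algebra over $\mathbb F_2$ with basis $x,y,c,c^{[2]},c^{[2]^2},\ldots$, where $c$ is central and
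\[
x^{[2]}=y^{[2]}=[x,y]=c.
\]
Each of $x$, $y$ and $x+y$ has square $c$. So the square of any element outside the centre is $c$ plus a combination of higher powers of $c$, and $L$ is torsion-free. In $u(L)$ we compute
\[
(xy)^2=x(xy+c)y=c^2+c\,xy.
\]
Let $x',y',c'$ be the corresponding elements of a second copy of $L$. In $u(L^2)$, the elements $P=xyc'$, $P'=x'y'c$ and $N=cc'$ commute, and they satisfy $P^2=N^2+NP$ and $P'^2=N^2+NP'$. Adding these equations gives $(P+P')^2=N(P+P')$, that is,
\[
\left(xyc'+x'y'c\right)\left(xyc'+x'y'c+cc'\right)=0.
\]
Both factors are nonzero by the PBW theorem.
\end{example}

\begin{remark}
The Lie algebras in Theorem \ref{main}(1) acquire torsion over $\overline\field$, as they must by Corollary \ref{criterion}. The Hopf algebras in Theorem \ref{hopfexample} do not, but they are not cocommutative. We do not know whether a torsion-free restricted Lie algebra over an algebraically closed field can have zero divisors in its restricted enveloping algebra. By Theorem \ref{closed}, such an algebra would not be nilpotent.
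\end{remark}

\appendix

\section{Restricted Lie algebras}
The first lemma is Jacobson's formula \cite[Chapter V, \S7]{Ja}, together with a special case of it.

\begin{lemma}\label{jacobson}
Let $x,y$ be elements of an associative $\field$-algebra.
\begin{itemize}
\item[(1)] We have $\ad(x^p)=(\ad x)^p$ and $(x+y)^p=x^p+y^p+\sum_{i=1}^{p-1}s_i(x,y)$. Here $i\,s_i(x,y)$ is the coefficient of $t^{i-1}$ in $\left(\ad(tx+y)\right)^{p-1}(x)$. In particular, each $s_i(x,y)$ is a linear combination of Lie words of length $p$.
\item[(2)] If $x$ lies in a commutative subalgebra that is stable under $\ad y$, then $(x+y)^p=x^p+y^p+(\ad y)^{p-1}(x)$.
\end{itemize}
The formulas in {\upshape(1)} also hold for the $p$-map of any restricted Lie algebra.
\end{lemma}
\begin{proof}
Part (1) is in the reference. In (2), we have $\left(\ad(tx+y)\right)^{p-1}(x)=(\ad y)^{p-1}(x)$, so only $s_1$ survives.
\end{proof}

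\begin{lemma}\label{hull}
Let $\mathfrak l$ be a Lie subalgebra of a restricted Lie algebra, with basis $\{e_i\}$. Then the span $W$ of all $e_i^{[p]^n}$ with $n\ge0$ is a restricted subalgebra.
\end{lemma}
\begin{proof}
We have
\[
\left[e_i^{[p]^m},e_j^{[p]^n}\right]=-(\ad e_i)^{p^m-1}(\ad e_j)^{p^n}(e_i)\in\mathfrak l.
\]
So $W$ is a Lie subalgebra. It is closed under the $p$-map by Jacobson's formula.
\end{proof}

Let $\field\{F\}$ be the twisted polynomial ring in which $F\alpha=\alpha^pF$ for $\alpha\in\field$. An abelian restricted Lie algebra is the same as a left $\field\{F\}$-module, with $F$ acting as the $p$-map.

\begin{lemma}\label{abelian}
Let $C$ be a finitely generated abelian restricted Lie algebra.
\begin{itemize}
\item[(1)] $C$ has a restricted subalgebra $C'$ of finite codimension such that $u(C')$ is a polynomial algebra in finitely many variables.
\item[(2)] If $\field$ is perfect and $C$ is torsion-free, then $u(C)$ itself is such a polynomial algebra.
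\end{itemize}
\end{lemma}
\begin{proof}
If $C'$ is a free $\field\{F\}$-module with basis $c_1,\ldots,c_r$, then $u(C')=\field[c_1,\ldots,c_r]$ is a polynomial algebra by the PBW theorem.

For (1), let $C'$ be generated by a maximal $\field\{F\}$-linearly independent subset of a finite generating set of $C$. The image in $C/C'$ of each generator is annihilated by a nonzero element of $\field\{F\}$. Hence $C/C'$ is finite-dimensional.

For (2), the ring $\field\{F\}$ is a left and right principal ideal domain when $\field$ is perfect. Finitely generated torsion-free modules over such a ring are free \cite[Chapter 3]{JaR}.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $L$ be a finitely generated nilpotent restricted Lie algebra.
\begin{itemize}
\item[(1)] There is a finitely generated central restricted subalgebra $C$ of finite codimension such that $u(L/C)$ is local.
\item[(2)] There is a central restricted subalgebra $C'$ of finite codimension such that $u(C')$ is a polynomial algebra in finitely many variables.
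\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathfrak l$ be the Lie subalgebra generated by a finite generating set of $L$. It is finite-dimensional, because it is nilpotent. Choose a basis $e_1,\ldots,e_n$ of $\mathfrak l$ that contains a basis of each term $\gamma_j(\mathfrak l)$ of the lower central series. By Lemma \ref{hull}, the elements $e_i^{[p]^m}$ span $L$.

Fix $s$ such that $p^s$ is at least the nilpotency class of $L$. Let $C$ be the span of all $e_i^{[p]^m}$ with $m\ge s$. Then $C$ is a finitely generated central restricted subalgebra of finite codimension, and $u(L/C)$ is generated by the images of the $e_i$, which are nilpotent.

Consider a simple $u(L/C)$-module, and suppose that $\gamma_{j+1}(\mathfrak l)$ acts on it as zero. Each $e_i\in\gamma_j(\mathfrak l)$ then acts as a nilpotent module endomorphism, which is zero by Schur's lemma. By descending induction on $j$, all of $\mathfrak l$ acts as zero. So $\field$ is the only simple module, and $u(L/C)$ is local. This proves (1). Part (2) follows by applying Lemma \ref{abelian}(1) to $C$.
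\end{proof}

\end{document}
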